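\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Interval partitions from symmetric diffusions]{Interval partition evolutions:\\ construction from symmetric diffusions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winkel showed that the level sets of the drift term of a Bessel process of dimension between 0 and 1 give rise to a diffusion of interval partitions. His proof and the later extensions rest on a spectrally positive L\'evy process. We carry out the construction for an arbitrary symmetric diffusion $R$, in any dimension, and any continuous additive functional with speed $1/\varphi(R)$, where $\varphi$ is a continuous Sobolev function that may change sign. The partitions are always continuous in the level, and they are Markovian when levels are crossed transversally. Our modulus of continuity is attained in the Bessel case, where it gives the exact modulus of Winkel's diffusion. The strong Markov property can fail, already for linear Brownian motion.
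\end{abstract}

\maketitle

\section{Introduction}

We use the interval partitions of Aldous \cite{Aldous} and Pitman \cite{CSP}, with marks added.

\begin{definition}
An \emph{interval partition} $\beta$ is a set of disjoint open intervals, called \emph{blocks}, whose union has full Lebesgue measure in an interval $[0,\|\beta\|]$. The distance $d_H(\beta,\beta')$ is the Hausdorff distance between the sets of points left uncovered. In an \emph{$E$-marked} partition, each block carries a point of a metric space $E$. Let $\xi_\beta(z)$ be the mark of the block containing $z$, and let $\xi_\beta(z)=\partial$, an isolated extra point, for $z>\|\beta\|$. For a bounded metric $\rho$ on $E\cup\{\partial\}$, put
$$d_E(\beta,\beta')=d_H(\beta,\beta')+\int_0^\infty\rho\big(\xi_\beta(z),\xi_{\beta'}(z)\big)\,dz .$$
\end{definition}

Bertoin \cite{Ber1,Ber2} wrote a Bessel process of dimension $d\in(0,1)$, started from $0$, as $R=B-(1-d)H$. Here $B$ is a Brownian motion, and $H$ is continuous with $H'=1/2R$ away from the zeros of $R$. Let $T$ be an inverse local time of $(R,H)$ at $(0,0)$. For each level $y\ge0$, line up intervals of lengths $2R(t)$, one for each time $t\le T$ with $H(t)=y$ and $R(t)\neq0$. Winkel \cite[Theorem 1.2]{Winkel} proved that these partitions form a diffusion in $y$. We call this setting the \emph{Bessel case}.

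The known proofs, in this case and in its extensions, use that $H$ is a spectrally positive L\'evy process when it is observed on the zeros of $R$. In this paper we do without such a process. Our assumptions are the following; see \cite{FOT} for the terminology.

\begin{enumerate}[label=(A\arabic*),leftmargin=1.1cm]
\item $R$ is the conservative $m$-symmetric diffusion of a strongly local regular Dirichlet form on a locally compact separable metric space $E$.
\item $\varphi\colon E\to\RR$ is continuous and locally in the domain of the form. The martingale part $M$ of $\Phi:=\varphi(R)$ has bracket $\int_0^t\Gamma(R(u))du$, where $\Gamma\in L^p_{\rm loc}(m)$ for some $p\in(1,\infty]$. We write $\theta=1-1/p$.
\item $H$ is a continuous real-valued additive functional of $R$, with $H(0)=0$ and with $H'(t)=1/\Phi(t)$ whenever $\Phi(t)\neq0$.
\item $\Phi(0)\ge0$. The initial law is absolutely continuous with respect to $m$, or it is the unit mass at a point that $R$ hits with positive $\PP_m$-measure.
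\item $T=\gamma(A)$, where $\gamma(a)=\inf\{t\colon\int_0^t\one\{H(u)\le0\}du>a\}$ and $A\ge 0$ is a measurable function of the path $(R,H)\circ\gamma$. We assume $\PP(T<\infty)>0$ and condition on $\{T<\infty\}$.
\end{enumerate}

For Brownian motion in $\RR^n$, (A2) asks that $\varphi$ be continuous and in $W^{1,q}_{\rm loc}$ for some $q>2$, and $\Gamma=|\nabla\varphi|^2$. Assumption (A3) says nothing about the behaviour of $H$ on the zeros of $\Phi$. It allows principal values, finite parts and local time terms. Assumption (A5) says that $T$ is decided below level $0$; the hitting time by $H$ of a negative level is an example. The Bessel case is included, with $\varphi(x)=2x$ and $\Gamma=4$.

Put $\lambda^y(t)=\sum_{0\le u\le t\colon H(u)=y}|\Phi(u)|$ and $\lambda^y(0-)=0$. We study
\begin{equation}\label{beta}
\beta^y=\Big\{\big(\lambda^y(t-),\lambda^y(t)\big)\colon t\in[0,T],\ H(t)=y,\ \Phi(t)\ne0\Big\},\qquad y\ge0,
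\end{equation}
where the block of time $t$ has the mark $R(t)$. We call a block \emph{positive} if $\varphi$ is positive at its mark. In the Bessel case the marks are half the lengths, so \eqref{beta} is Winkel's process.

\begin{theorem}\label{cont}
Assume {\rm(A1)--(A5)}. Almost surely, $\lambda^y(T)<\infty$ for all $y\ge0$, the map $y\mapsto\beta^y$ is $d_E$-continuous, and
$$\omega(h):=\sup_{y,y'\ge0\colon|y-y'|\le h}d_H(\beta^y,\beta^{y'})=O\Big(\sqrt{h^\theta\log(1/h)}\Big)\qquad\text{as }h\downarrow0 .$$
\end{theorem}

For the Markov property, the blocks have to record how $H$ leaves a level and how it comes back. We use the following transversality condition.

\begin{enumerate}[leftmargin=1.1cm]
\item[(T)] For each $y\ge0$, almost surely, every component $(\ell,r)$ of $\{t\in(0,T)\colon H(t)>y\}$ has $\Phi(\ell)>0$, and $r$ lies in the closure of $\{t\in[r,T]\colon H(t)=y,\ \Phi(t)\neq0\}$.
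\end{enumerate}

If $\varphi(x)>0$, the \emph{clade from $x$} is the path of $(R,H)$ under $\PP_x$ up to the time $\sigma=\inf\{t>0\colon H(t)=0\}$. Let $Q_{x,x'}$ be a jointly measurable version of its law given $\sigma<\infty$ and $R(\sigma)=x'$. For a positive block $V$ of a partition $\beta$, let $x_V$ be its mark, and let $x'_V$ be the right limit of $\xi_\beta$ at the right endpoint of $V$.

\begin{theorem}\label{markov}
Assume {\rm(A1)--(A5)} and {\rm(T)}. Then $(\beta^y,y\ge0)$ is a time-homogeneous Markov process. Given $(\beta^{z},z\le y)$, the partition $\beta^{y+a}$ is obtained as follows. For the positive blocks $V$ of $\beta^y$, take independent clades with laws $Q_{x_V,x'_V}$, and concatenate their level-$a$ partitions in the order of the blocks.
\end{theorem}

We verify (T) in the Bessel case, for diffusions with Bessel-type reflection in a smooth domain of $\RR^n$, and for Brownian motion in $\RR^n$ with a principal value across a smooth hypersurface. In the last two examples $\Phi$ need not be Markovian. Blocks then interact, because the future of a block depends on the marks to its right.

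The order of the bound in Theorem \ref{cont} cannot be improved for $p=\infty$. Our proof even gives the right constant, which sharpens Winkel's theorem in its original setting.

\begin{theorem}\label{levy}
In the Bessel case, almost surely,
$$\lim_{h\downarrow0}\frac{\omega(h)}{\sqrt{2h\log(1/h)}}=2\sup_{y\ge0}\sqrt{\|\beta^y\|}.$$
\end{theorem}

One would like to conclude that \eqref{beta} is always a diffusion, that is, a continuous \emph{strong} Markov process. This is false.

\begin{theorem}\label{strong}
\begin{enumerate}[label=\rm(\roman*),leftmargin=0.9cm]
\item Assume {\rm(A1)--(A5)} and {\rm(T)}. Let $\varphi\ge0$ vanish at exactly one point, and let all clades have finite duration. Suppose that, for each $a>0$, the level-$a$ partition of the clade from $x$ is non-empty with probability at most $C_a\varphi(x)$, and that its law is weakly continuous in $x\in\{\varphi>0\}$. Then $(\beta^y,y\ge0)$ is a diffusion. These hypotheses hold in the Bessel case.
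\item Let $R$ be linear Brownian motion from $1$, let $\varphi(x)=2x$ and $H(t)={\rm p.v.}\int_0^tdu/2R(u)$, and let $T=\gamma(0)$. Then $(\beta^y,y\ge0)$ is continuous and Markovian, but not strongly Markovian.
\end{enumerate}
\end{theorem}

Part (i) recovers \cite[Theorem 1.2]{Winkel}. Part (ii) shows that the simple Markov property is all that can be asserted in Theorem \ref{markov}. We leave two questions open: whether continuity in Theorem \ref{cont} persists for $p=1$, and what should replace Theorem \ref{markov} when (T) fails.

Sections \ref{sec:old} and \ref{sec:tools} collect the earlier results that we use. In Section \ref{sec:new} we prove Theorems \ref{cont}--\ref{levy}. Section \ref{sec:further} contains the examples and the proof of Theorem \ref{strong}.

\section{Bessel processes and marked L\'evy processes}\label{sec:old}

Let $R$ be a Bessel process of dimension $d\in(0,1)$ with occupation densities $a^{d-1}L^a(t)$. We need the following results of Bertoin \cite{Ber1}, which are reviewed in \cite[Section 2]{Winkel}.

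\begin{enumerate}[label=(B\arabic*),leftmargin=1.1cm]
\item $H(t)=\frac12\int_0^\infty a^{d-2}(L^a(t)-L^0(t))da$ is a continuous additive functional, and $R+(1-d)H$ is a Brownian motion. At the inverse of $L^0$, the process $H$ is spectrally positive and stable of index $2-d$.
\item The point $(0,0)$ is regular and recurrent for $(R,H)$. Each excursion away from it starts with $H<0$, crosses $H=0$ exactly once, at a positive value of $R$, and ends with $H>0$. Excursions in which $H$ goes below $-y$ occur at rate $y^{d-1}$.
\item At an inverse local time $T$ of $(0,0)$, the process $(\lambda^y(T),y\ge0)$ is a squared Bessel process of dimension $0$.
\end{enumerate}

By (B2), the local time at $(0,0)$ can be recovered by counting the parts of excursions below level $0$. Also, $H$ spends time below $0$ immediately after $T$. So $T$ satisfies (A5).

For linear Brownian motion $R$ we use results of Biane and Yor \cite{BY} and Pitman and Yor \cite{PY}.

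\begin{enumerate}[leftmargin=1.1cm]
\item[(B4)] $H(t)=\lim_{\varepsilon\downarrow0}\int_0^t\one\{|R(u)|>\varepsilon\}du/2R(u)$ is a continuous additive functional. At the inverse local time of $R$ at $0$, it is a symmetric Cauchy process $X$. Given $X$, the excursions of $R$ are independent. As a function of the distance travelled by $H$, each excursion of $2|R|$ is a four-dimensional squared Bessel bridge, whose length is the size of the corresponding jump of $X$. If $R(0)\neq0$, the same holds for the initial stretch up to the first zero of $R$, and the length of this stretch has a density.
\end{enumerate}

A symmetric Cauchy process and its left limits almost surely avoid any given point other than the starting point \cite{BerBook}. Hence, if $R(0)\neq0$, the pair $(R,H)$ of (B4) almost surely never visits a given point $(0,y)$.

Winkel \cite[Theorem 1.4]{Winkel} identified the process of the Bessel case as one of the evolutions of Forman, Pal, Rizzolo and Winkel \cite{IPPA,IPPB}. These are built by marking the jumps of a spectrally positive stable process with squared Bessel excursions. Immigration was added in \cite{FRSW}, and A\"id\'ekon, Shi and Wang \cite{ASW} found the same marked stable processes inside Brownian local times.

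The closest earlier extension is due to Buckland \cite{Buckland}. He marks a spectrally positive L\'evy process with excursions of other one-dimensional diffusions, comparable near $0$ to transformed squared Bessel processes. He proves continuity and the Markov property, and the strong Markov property under a further condition. In all of these works, each block evolves independently of the others as a one-dimensional diffusion.

\section{Forward and backward martingales}\label{sec:tools}

Fix $t_0>0$ and put $\widehat R(t)=R(t_0-t)$ for $t\le t_0$. For a function $F$ on $[0,t_0]$, write $\osc F=\sup F-\inf F$. This is a norm on the bounded functions that vanish at $0$. We use four standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item The measure $\PP_m$ is stationary, and $\widehat R$ has the same law as $R$ on $[0,t_0]$ under $\PP_m$.
\item Let $\psi\in C^1(\RR)$ have bounded derivative and $\psi(0)=0$. Put $M^\psi=\int\psi'(\Phi)dM$, and let $\widehat M^\psi$ be the same functional of $\widehat R$. Then, $\PP_m$-a.e., for all $t\le t_0$,
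$$2\big(\psi(\Phi(t))-\psi(\Phi(0))\big)=M^\psi(t)-\big(\widehat M^\psi(t_0)-\widehat M^\psi(t_0-t)\big).$$
This is the decomposition of Lyons and Zheng \cite{LZ} combined with the chain rule; see \cite[Sections 5.6--5.7]{FOT}.
\item A continuous local martingale $N$ is almost surely constant on every interval on which $\langle N\rangle$ is constant \cite[Section IV.1]{RY}. By time change and the Gaussian tail of the range of Brownian motion, for every $\varepsilon>0$,
$$\PP\big(\osc N>x,\ \langle N\rangle(t_0)\le v\big)\le C_\varepsilon\, e^{-x^2/(2(1+\varepsilon)v)} .$$
\item Let $F$ be a continuous map from a compact interval to a normed space, and let $w$ be continuous and increasing with $w(0)=0$. Put
$$\mathcal B=\iint\Big(e^{\|F(y)-F(y')\|^2/(4w(|y-y'|)^2)}-1\Big)dy\,dy'.$$
Then $\|F(y)-F(y')\|\le16\int_0^{|y-y'|}\sqrt{\log(1+4\mathcal B/u^2)}\,dw(u)$. This is the lemma of Garsia, Rodemich and Rumsey \cite{GRR}.
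\end{enumerate}

Going from a Tanaka formula to continuity through (F4) is the classical route for semimartingale local times, as in Barlow and Yor \cite{BarlowYor}. Here neither $\Phi$ nor $H$ need be a semimartingale. The role of (F2) is to remove the drift of $\Phi$, over which we have no control.

\section{Construction of the evolution from $(R,H)$}\label{sec:new}

Until the proof of Theorem \ref{cont}, we assume only (A1)--(A3) and work under $\PP_m$.

For $\delta>0$, let $\psi_\delta$ be the odd function with $\psi_\delta'(x)=\min\{1,(|x|/\delta-1)^+\}$, and put $f_\delta=\psi_\delta(\Phi)$. By uniform continuity, any compact time interval can be cut into finitely many closed intervals of two kinds. On a \emph{flat} interval $|\Phi|\le\delta$, so $f_\delta=0$. On a \emph{monotone} interval $\Phi$ has no zero, so $H$ is strictly monotone. Therefore
$$\Lambda^y_\delta(t):=-\int_0^t\one\{H(u)>y\}\,df_\delta(u)$$
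has an elementary meaning as a finite sum of increments of $f_\delta$, and it is jointly continuous in $(t,y)$.

On monotone intervals, the indicator jumps up only where $f_\delta\ge0$ and down only where $f_\delta\le0$. Summation by parts gives
\begin{equation}\label{tanakadelta}
\Lambda_\delta^y(t)=\sum_{u\le t\colon H(u)=y}|f_\delta(u)|-f_\delta(t)\one\{H(t)>y\}+f_\delta(0)\one\{0>y\}.
\end{equation}
In this sum, the term $u=0$ is dropped if $\Phi(0)<0$, and the term $u=t$ is dropped if $\Phi(t)>0$. As $\delta\downarrow0$, we have $|f_\delta|\uparrow|\Phi|$ and $|\Phi-f_\delta|\le2\delta$. So $\Lambda_\delta$ converges at \emph{every} $(t,y)$ to a limit $\Lambda$ with values in $(-\infty,\infty]$. With the same two conventions in $\lambda^y(t)$,
\begin{equation}\label{tanaka}
\Lambda^y(t)=\lambda^y(t)-\Phi(t)\one\{H(t)>y\}+\Phi(0)\one\{0>y\}.
\end{equation}
If $\lambda^y(t_0)<\infty$, the convergence at level $y$ is uniform in $t\le t_0$.

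Fix $t_0$ and define the random measure
$$\mu(I)=\int_0^{t_0}\one\{\Phi(u)\ne0,\ H(u)\in I\}\,\Gamma(R(u))\,du .$$
The substitution $y=H(u)$ on each excursion of $\Phi$ shows that $\{u\le t_0\colon\Phi(u)\ne0,H(u)\in I\}$ has Lebesgue measure $\int_I\lambda^y(t_0)dy$. By H\"older's inequality,
\begin{equation}\label{holder}
\mu(I)\le\|\Gamma(R)\|_{L^p[0,t_0]}\Big(\int_I\lambda^y(t_0)\,dy\Big)^\theta .
\end{equation}

Let $E_K$, $K\in\mathbb N$, be compact sets increasing to $E$. Let $\Omega_K$ be the event that $R(0),R(t_0)\in E_K$, that $|H|\le K$ and $|\Phi|\le K$ on $[0,t_0]$, and that $\|\Gamma(R)\|_{L^p[0,t_0]}\le K$. It has finite $\PP_m$-measure. Paths are continuous and $\PP_m$ is stationary, so by (A2) almost every path lies in some $\Omega_K$.

\begin{lemma}\label{key}
For every $K$ and $\varepsilon>0$ there is $C<\infty$ such that, for all $\delta,v,x>0$ and $h\in(0,2K+1]$,
$$\int_\RR\PP_m\Big(\Omega_K,\ \mu((y,y+h])\le v,\ \osc(\Lambda^{y+h}_\delta-\Lambda^y_\delta)>x\Big)\,dy\le Ce^{-x^2/(2(1+\varepsilon)v)} .$$
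\end{lemma}

\begin{proof}
We work under $\PP_m\otimes dy$ and write $\psi=\psi_\delta$. Put $G(u)=\one\{y<H(u)\le y+h\}$ and
$$D(t)=\Lambda_\delta^{y+h}(t)-\Lambda_\delta^y(t)=\int_0^tG\,df_\delta .$$
Given $(R(0),y)$, the process $N=\int G\,dM^\psi$ is a continuous local martingale.

Next put $z=y-H(t_0)$ and $\widehat H(t)=H(t_0-t)-H(t_0)$. Since $H$ is additive, $\widehat H$ is adapted to the completed filtration of $\widehat R$, and
$$G(t_0-t)=\one\{z<\widehat H(t)\le z+h\}.$$
By (F1) and the translation invariance of Lebesgue measure, $(\widehat R,z)$ has the law $\PP_m\otimes dz$. So, given $(\widehat R(0),z)$, the process $\widehat N=\int G(t_0-\cdot)\,d\widehat M^\psi$ is a continuous local martingale. As $|\psi'|\le\one_{\RR\setminus\{0\}}$, both $\langle N\rangle(t_0)$ and $\langle\widehat N\rangle(t_0)$ are at most $\mu((y,y+h])$.

We claim that
\begin{equation}\label{fb}
2D(t)=N(t)-\big(\widehat N(t_0)-\widehat N(t_0-t)\big),\qquad t\le t_0 .
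\end{equation}
Cut $[0,t_0]$ into flat and monotone intervals, so finely that $G$ is constant in the interior of each monotone one. On a flat interval, or where $G=0$, the process $D$ and both brackets are constant. By (F3), both sides of \eqref{fb} are then constant. Where $G=1$, (F3) shows that $N-M^\psi$ is constant, and that $\widehat N-\widehat M^\psi$ is constant on the reversed interval. By (F2), both sides of \eqref{fb} then have the increments of $2f_\delta$. This proves the claim.

So $\osc D>x$ forces $\osc N>x$ or $\osc\widehat N>x$. On $\Omega_K$, we have $D\equiv0$ unless $|y|,|z|\le4K+1$. Now apply (F3) to $N$ on $\{R(0)\in E_K,|y|\le4K+1\}$, and to $\widehat N$ on $\{\widehat R(0)\in E_K,|z|\le4K+1\}$. Both sets have measure $(8K+2)m(E_K)$.
\end{proof}

\begin{pro position}\label{field}
The following hold $\PP_m$-a.e.
\begin{enumerate}[label=\rm(\roman*),leftmargin=0.9cm]
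\item $\Lambda$ is finite and jointly continuous. For every $t_0$,
$$\sup_{|y-y'|\le h}\osc(\Lambda^y-\Lambda^{y'})=O\Big(\sqrt{h^\theta\log(1/h)}\Big).$$
\item Suppose that $\Gamma\le\Gamma_*$ for a constant $\Gamma_*$. For all $t_1<t_2$ with $\Phi(t_1)=\Phi(t_2)=0$, and all closed intervals $J$,
$$\limsup_{h\downarrow0}\sup_{y,y'\in J\colon|y-y'|\le h}\frac{\osc_{[t_1,t_2]}(\Lambda^y-\Lambda^{y'})}{\sqrt{2h\log(1/h)}}\le\Big(\Gamma_*\sup_{y\in J}\big(\lambda^y(t_2)-\lambda^y(t_1)\big)\Big)^{1/2}.$$
\end{enumerate}
They also hold almost surely under every initial law allowed in {\rm(A4)}.
\end{proposition}

\begin{proof}
Fix $t_0$ and $K$, and argue on $\Omega_K$. There, $\Lambda^y_\delta=0$ for $y\ge K$, and $\Lambda^y_\delta$ does not depend on $y$ for $y\le-K$.

\emph{Step 1: square integrability.} Apply Lemma \ref{key} with $h=2K+1$ and $v=K\max\{1,t_0\}$, which bounds $\mu(\RR)$. For $|y|\le K$ we have $\Lambda_\delta^{y+h}=0$. Hence
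$$\sup_{\delta>0}\ \EE_m\Big[\int_{-K}^K\Lambda^y_\delta(t_0)^2dy;\ \Omega_K\Big]<\infty .$$
By Fatou's lemma and \eqref{tanaka}, $\int\lambda^y(t_0)^2dy<\infty$ a.e.

\emph{Step 2: continuity.} Suppose that, on some event $\Omega'\subset\Omega_K$, we have $\mu(I)\le c|I|^b$ for all intervals $I$, with constants $b,c>0$. Let $\mathcal B_\delta$ be the integral in (F4) for the map $y\mapsto\Lambda_\delta^y$ on $[-K,K]$, with the norm $\osc$ and $w(h)^2=ch^b$. Lemma \ref{key} with $\varepsilon=1/2$ gives $\sup_\delta\EE_m[\mathcal B_\delta;\Omega']<\infty$.

By Fatou's lemma, for almost every path in $\Omega'$, the numbers $\mathcal B_\delta$ stay bounded along some sequence $\delta\downarrow0$. Apply (F4) along this sequence. As $\Lambda_\delta\to\Lambda$ at every point and $\Lambda_\delta^K=0$, the limit $\Lambda$ is finite everywhere, and
\begin{equation}\label{modb}
\sup_{|y-y'|\le h}\osc(\Lambda^y-\Lambda^{y'})=O\Big(\sqrt{h^b\log(1/h)}\Big).
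\end{equation}
Each $\Lambda^y$ is now a uniform limit of continuous functions of $t$. So $\Lambda$ is jointly continuous.

By Step 1, \eqref{holder} and the Cauchy--Schwarz inequality, countably many events $\Omega'$ with $b=\theta/2$ cover $\Omega_K$ up to a null set. It follows from \eqref{tanaka} that $\lambda^y(t_0)$ is bounded in $y$. By \eqref{holder} again, we may therefore take $b=\theta$. This proves (i).

\emph{Step 3: the constant.} Let $\Gamma\le\Gamma_*$, so that we may take $\theta=1$. Fix an open interval $J'$, a compact interval $J\subset J'$ and $\kappa>0$. On the event $\{\sup_{y\in J'}\lambda^y(t_0)\le\kappa\}$, we have $\mu(I)\le\Gamma_*\kappa|I|$ for $I\subset J'$. By Fatou's lemma, Lemma \ref{key} also holds with $\Lambda$ in place of $\Lambda_\delta$.

Take an integer $k\ge8$ and an independent variable $U$, uniform on $[0,1]$. Consider pairs $y<y+h$ of points of $J'$ in the grid $U+k^{-1}2^{-n}\mathbb Z$, with $2^{-n-2}\le h\le2^{-n+1}$. Call such a pair bad if
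$$\osc(\Lambda^{y+h}-\Lambda^y)>(1+\varepsilon)\sqrt{2\Gamma_*\kappa h\log(1/h)} .$$
There are at most $2k$ possible values of $h$. By Lemma \ref{key}, the expected number of bad pairs on our event is at most $2k\cdot k2^n\cdot C\,2^{-(n-1)(1+\varepsilon)}$. This is summable in $n$, so a.e.\ there are no bad pairs for large $n$.

Given $y,y'\in J$ with $2^{-n-1}<|y-y'|\le2^{-n}$, move both points to the grid. Their distance changes by a factor $1+O(1/k)$. By \eqref{modb} with $b=1$, the error in the oscillation is $O(\sqrt{k^{-1}2^{-n}(n+\log k)})$, with a constant that does not depend on $k$. Let $n\to\infty$, then $k\to\infty$ and $\varepsilon\downarrow0$. We find that the upper limit in (ii), for the time interval $[0,t_0]$, is at most $(\Gamma_*\sup_{y\in J'}\lambda^y(t_0))^{1/2}$.

By countability and monotonicity, this holds for all $J\subset J'$ at once. By stationarity, it also holds for all time intervals with rational endpoints. Let such intervals shrink to $[t_1,t_2]$, and let $J'$ shrink to $J$. Since $\Phi(t_1)=\Phi(t_2)=0$, the joint continuity of $\Lambda$ and \eqref{tanaka} show that the bound converges to the one in (ii). Unbounded $J$ need no further argument, because $H$ is bounded on $[0,t_2]$.

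\emph{Step 4: initial laws.} The case of a law absolutely continuous with respect to $m$ is immediate. For any time $\tau$, the field $\Lambda$ of the path shifted by $\tau$ is $\Lambda^{y+H(\tau)}(\tau+t)-\Lambda^{y+H(\tau)}(\tau)$. So (i) and (ii) pass to every shifted path. For a point that is hit under $\PP_m$, apply the strong Markov property at its hitting time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By (A5), $H(T)\le0$, and $\Phi(T)\le0$ if $H(T)=0$. Since also $\Phi(0)\ge0$, identity \eqref{tanaka} gives, for $y\ge0$,
\begin{equation}\label{upper}
\lambda^y(t)=\Lambda^y(t)+\Phi(t)\one\{H(t)>y\},\qquad\text{unless }H(t)=y\text{ and }\Phi(t)>0 .
\end{equation}
In particular, $\|\beta^y\|=\lambda^y(T)=\Lambda^y(T)$ is finite and continuous in $y\ge0$.

Fix $0\le y<y'$. Call $t\in[0,T]$ \emph{neutral} if $\Phi(t)=0$, or $H(t)\notin[y,y']$, or $t=T$. Add a formal neutral time $0-$, at which $\lambda$ and $\Lambda$ vanish. By \eqref{upper}, $\lambda^y-\lambda^{y'}=\Lambda^y-\Lambda^{y'}$ at all neutral times.

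Any other time $t$ lies in a maximal interval of non-neutral times, on which $H$ is strictly monotone. Enlarging this interval slightly if necessary, we find neutral times $t_-<t<t_+$ such that each of $\lambda^y$ and $\lambda^{y'}$ jumps at most once in $(t_-,t_+]$. Hence both functions take all of their values at neutral times. The uncovered points of $\beta^y$ form the closure of the range of $\lambda^y$, so
\begin{equation}\label{dH}
d_H(\beta^y,\beta^{y'})\le\osc_{[0,T]}(\Lambda^y-\Lambda^{y'}).
\end{equation}
Proposition \ref{field}(i) now gives the bound on $\omega(h)$.

It remains to consider the marks. Take a block of $\beta^y$, with time $t$. As $H$ is strictly monotone near $t$, every $y'\ge0$ close to $y$ has a block with a time $t'\in[0,T]$, where $t'\to t$ as $y'\to y$. Its mark $R(t')$ and its length $|\Phi(t')|$ converge to those of the given block. Its left endpoint is $\lambda^{y'}(t_-)$, for a fixed $t_-$ slightly smaller than $t$, or $t_-=0-$. This converges to $\lambda^y(t_-)$ by \eqref{upper}. So $\xi_{\beta^{y'}}\to\xi_{\beta^y}$ Lebesgue-a.e., and bounded convergence completes the proof.
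\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
In the Bessel case, $\Phi(0)=\Phi(T)=0$ and $\Gamma_*=4$. The upper bound follows from \eqref{dH} and Proposition \ref{field}(ii) with $J=[0,\infty)$.

For the lower bound, note that $d_H(\beta^y,\beta^{y'})\ge\big|\|\beta^y\|-\|\beta^{y'}\|\big|$. By (B3), $\|\beta^y\|$ is a Brownian motion run with the clock $4\int_0^y\|\beta^z\|dz$. Apply L\'evy's modulus of continuity to this Brownian motion, over an interval of levels on which $\|\beta^y\|$ is within $\varepsilon$ of its supremum. Then let $\varepsilon\downarrow0$.
\end{proof}

The next proof cuts out the path above a level. This idea goes back to Walsh's excursion filtration \cite{Walsh}, and it underlies the clade decomposition of \cite{IPPA}. Here a clade must be conditioned on its endpoint.

\begin{proof}[Proof of Theorem \ref{markov}]
Fix $y\ge0$ and $\varepsilon>0$, and first work without conditioning on $\{T<\infty\}$. Let $\ell_1<\ell_2<\cdots$ be the successive times at which $H=y$ and $\Phi>\varepsilon$. Between two of them $\Phi$ has a zero, so they do not accumulate, and they are stopping times. Let $r_i$ be the first return of $H$ to $y$ after $\ell_i$.

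Cut the path of $(R,H)$ into consecutive pieces $w_0,e_1,w_1,e_2,\ldots$. Here $w_0$ ends at $\ell_1$, the piece $e_i$ covers $[\ell_i,r_i]$, and $w_i$ covers $[r_i,\ell_{i+1}]$. Each piece is started at time $0$, and we subtract $y$ from $H$ in $e_i$. The sequence ends if a piece has infinite duration.

By the strong Markov property, given the earlier pieces, $e_i$ is a clade from $R(\ell_i)$. Likewise, the law of $w_i$ given the earlier pieces depends only on $R(r_i)$. Let $\mathcal W$ be the $\sigma$-field generated by all the $w_i$; it contains the $R(\ell_i)$ and the $R(r_i)$. It follows that, given $\mathcal W$, the pieces $e_i$ of finite duration are independent with laws $Q_{R(\ell_i),R(r_i)}$.

We have $H>y\ge0$ on each $(\ell_i,r_i)$. Hence $(R,H)\circ\gamma$ and $A$ are $\mathcal W$-measurable. So are the event $\{T<\infty\}$, the set of $i$ with $r_i\le T$, and the partitions $\beta^z$ for $0\le z\le y$. In particular, conditioning on $\{T<\infty\}$ does not affect the conditional independence.

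The pieces $e_i$ with $r_i\le T$ correspond to the positive blocks $V$ of $\beta^y$ that are longer than $\varepsilon$, and $R(\ell_i)=x_V$. By (T), either $r_i$ is the time of the block next to $V$, or block times decrease to $r_i$. In both cases $R(r_i)=x'_V$. So, given $(\beta^z,z\le y)$, these pieces are independent with laws $Q_{x_V,x_V'}$. As $\varepsilon$ is arbitrary, the same holds for the clades of all positive blocks of $\beta^y$.

By (T), every time $t\le T$ with $H(t)>y$ belongs to one of these clades. Since $H$ is continuous, only finitely many of them reach level $y+a$. Hence $\beta^{y+a}$ is the concatenation of their level-$a$ partitions.
\end{proof}

\section{Examples and the strong Markov property}\label{sec:further}

\begin{proposition}\label{examples}
Assumptions {\rm(A1)--(A5)} and {\rm(T)} hold in the Bessel case. They also hold in the two settings below, for any absolutely continuous initial law on $\{\varphi>0\}$, when $T$ is the hitting time by $H$ of a negative level and $\PP(T<\infty)>0$.
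\begin{enumerate}[label=\rm(\alph*),leftmargin=0.9cm]
\item $E$ is the closure of a smooth bounded domain in $\RR^n$, and $d\in(0,1)$. The function $\varphi$ is smooth, positive in the interior, and equal to the distance to $\partial E$ near $\partial E$. The process $R$ is given by the closure of the form $\frac12\int|\nabla u|^2dm$ on $C^\infty(E)$, where $m(dx)=\varphi(x)^{d-1}dx$. With $L(t)=\lim_{\varepsilon\downarrow0}d\varepsilon^{-d}\int_0^t\one\{\Phi(u)\le\varepsilon\}du$,
$$H(t)=\lim_{\varepsilon\downarrow0}\Big(\int_0^t\one\{\Phi(u)>\varepsilon\}\frac{du}{\Phi(u)}-\frac{\varepsilon^{d-1}}{1-d}L(t)\Big).$$
\item $R$ is Brownian motion in $\RR^n$. The function $\varphi$ is $C^2$ and, for some $c>0$, has $|\nabla\varphi|=1$ and bounded Laplacian on $\{|\varphi|<c\}$. Finally, $H(t)={\rm p.v.}\int_0^tdu/\Phi(u)$.
\end{enumerate}
\end{proposition}

In (b), one can take for $\varphi$ a smoothly truncated signed distance to the boundary of any smooth bounded domain.

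\begin{proof}
Consider first a Bessel process from any starting point, and any level $y$. A spectrally positive stable process does not creep upwards \cite{BerBook}. So an excursion of $H$ above $y$ that starts before the first visit of $(R,H)$ to $(0,y)$ starts with $R>0$. For the later excursions, the same follows from (B2). Each excursion above $y$ ends at $(0,y)$. By (B2), it is followed immediately by infinitely many crossings of $y$ with $R>0$. An inverse local time at a fixed argument is almost surely not the end of an excursion. This gives (T) in the Bessel case.

In (a) and (b), $\Gamma=|\nabla\varphi|^2$ is locally bounded. For small $c$, the martingale $M$ has the bracket of a Brownian motion while $|\Phi|<c$. During such periods,
$$d\Phi^2=2\Phi\,dM+\big(d+\Phi\,\Delta\varphi(R)\big)dt\quad\text{in (a)},\qquad d\Phi=dM+\tfrac12\Delta\varphi(R)\,dt\quad\text{in (b)}.$$
In (a), this holds because $\varphi^2$ is in the domain of the generator: the boundary term in the integration by parts carries the factor $\varphi^d$ and vanishes.

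Start at a rational time at which $0<|\Phi|<c$, and stop after one unit of time or when $|\Phi|=c$. By Girsanov's theorem, the conditional law of this piece of $\Phi$, given the past, is absolutely continuous with respect to that of a stopped Bessel process of dimension $d$ in (a), or of a stopped linear Brownian motion in (b). The interiors of these countably many time intervals cover the zeros of $\Phi$.

So $H$ exists and satisfies (A3), by (B1) and (B4). Condition (T) concerns only the behaviour of $(\Phi,H)$ near zeros of $\Phi$. In (a), it therefore follows from the first paragraph. In (b), it holds because $(\Phi,H)$ almost surely never visits $(0,y)$.
\end{proof}

Theorem \ref{cont} is an almost sure statement about bounded time intervals, and the proof of Theorem \ref{markov} does not use symmetry. Both conclusions therefore remain true in (a) and (b) when a bounded measurable drift is added to $R$, although $R$ is then in general not symmetric.

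\begin{proof}[Proof of Theorem \ref{strong}]
(i) All clades end at the zero of $\varphi$, so no conditioning is needed in Theorem \ref{markov}. By the Borel--Cantelli lemma, the rule given there defines a kernel $P_a$ on the space of all marked partitions whose block lengths are the values of $\varphi$ at their marks.

Let $\beta_n\to\beta$ in this space, and let $\varepsilon>0$. Choose finitely many blocks of $\beta$ that leave a total length less than $\varepsilon$. They are limits of blocks of $\beta_n$, in the same order and with converging marks. For large $n$, the remaining blocks of $\beta_n$ have total length less than $\varepsilon$, so they contribute to level $a$ with probability at most $C_a\varepsilon$. The same holds for the remaining blocks of $\beta$.

The contributions of the chosen blocks converge in law by hypothesis, and concatenation is $d_E$-continuous. So $P_aF$ is continuous for every bounded continuous $F$. The paths are continuous by Theorem \ref{cont}. The strong Markov property follows by approximating a stopping level from above by discrete ones.

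In the Bessel case, $R+(1-d)H$ is a non-negative local martingale during a clade. So the clade from $x$ reaches level $a$ with probability at most $x/((1-d)a)$. By scaling, its level-$a$ partition is distributed as the level-$(a/x)$ partition of the clade from $1$, scaled by $x$. This is continuous in $x$ by Theorem \ref{cont}, applied with $R(0)=1$ and $T=\gamma(0)$.

(ii) Continuity and the Markov property follow from Theorems \ref{cont} and \ref{markov}, since $(R,H)$ almost surely avoids each point $(0,y)$.

Let $\zeta_0$ be the value of $H$ at the first zero of $R$, and let $X$ be the Cauchy process of (B4), started from $\zeta_0$. It first passes below $0$ by a jump, at a time $S$, from a height $\zeta_1=X(S-)$. The time $T$ lies in the corresponding excursion of $R$. Put $\eta=\inf_{s<S}X(s)$.

Almost surely $0<\eta<\min\{\zeta_0,\zeta_1\}$. Indeed, $X$ and its left limits avoid $0$, and $X$ goes below $\zeta_0$ immediately. Moreover, $X$ spends zero time at its running infimum, so by the compensation formula no jump starts from there.

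For $y\le\eta$, the partition $\beta^y$ has exactly two blocks. One comes from the initial stretch of $R$, and the other from the excursion that contains $T$. For Lebesgue-a.e.\ $y\in(\eta,\min\{\zeta_0,\zeta_1\})$, it has further blocks. This is because $H$ visits $y$ between these two stretches, and for a.e.\ $y$ it does not do so at a zero of $R$. Hence
$$\eta=\inf\{y\colon\beta^y\text{ has at least three blocks}\}.$$
The set of such levels is open, so $\eta$ is a stopping level for the right-continuous filtration of $(\beta^y,y\ge0)$.

The level $\eta$ is a function of $X$. By (B4), given $X$, the two block lengths at any level in $(0,\eta]$ are independent, with strictly positive densities on $(0,\infty)$. So the law of the two lengths in $\beta^\eta$ is equivalent to Lebesgue measure on $(0,\infty)^2$. The same holds for $\beta^y$ given $\{\eta>y\}$, where $y>0$ is fixed with $\PP(\eta>y)>0$. The lengths determine the marks, the first block being positive and the second negative.

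Suppose that the process is strongly Markovian, with laws $\mathbf P_\beta$ from the initial states $\beta$. Let $\mathcal C$ be the event that there are at least three blocks at arbitrarily small positive levels. The strong Markov property at $\eta$ gives $\mathbf P_\beta(\mathcal C)=1$ for Lebesgue-a.e.\ pair of lengths. The Markov property at $y$, on $\{\eta>y\}$, gives $\mathbf P_\beta(\mathcal C)=0$ for Lebesgue-a.e.\ pair of lengths. This is a contradiction.
\end{proof}

\end{document}
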